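\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exclusion with random particle rates]
{Localization and coarsening for exclusion\\ with random particle rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exclusion process on $\Z$, at positive density, in which
each particle has its own random jump rates and both directions of drift
occur. When there is no overall bias, we prove that a tagged particle
almost surely follows the bottom of a valley of the random potential,
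apart from short transition periods. This gives Kesten's limit law on the
scale $\log^2t$ and a law of the iterated logarithm. When there is a
bias, we prove a scaling limit for the whole configuration on the scale
$t^{\kappa/(1+\kappa)}$, where $\kappa$ is Kesten's exponent. These are
the coarsening scales predicted by Juh\'asz, Santen and Igl\'oi.
\end{abstract}

\maketitle

\section{Introduction}

Consider particles $\cdots<X_{-1}(t)<X_0(t)<X_1(t)<\cdots$ on $\Z$.
Particle $k$ attempts to jump one step to the right at rate $p_k$ and one
step to the left at rate $q_k$. Jumps to occupied sites are cancelled.
The pairs $(p_k,q_k)_{k\in\Z}$ form the environment. They are i.i.d.\
with values in $[\eps_0,1/\eps_0]^2$ for some $\eps_0>0$. The initial
configuration is deterministic, with
\[
X_0(0)=0,\qquad \lim_{|k|\to\infty}X_k(0)/k=1+u,\qquad 0<u<\infty .
\]
Put $H_k(t):=X_k(t)-k$. The gap $\eta_k:=H_{k+1}-H_k$ is the number of
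vacancies in front of particle $k$, and the gaps evolve as a zero range
process. The potential is the random walk
\[
V_0:=0,\qquad V_k-V_{k-1}:=\xi_k:=\log(q_k/p_k).
\]
We assume that $\xi_0$ takes both signs. Up to a reflection, there are
two cases.
\begin{itemize}
\item[(S)] $\EE\xi_0=0$. Then we let $\sigma^2:=\EE\xi_0^2$.
\item[(K)] $\EE\xi_0<0$. Then we let $\kappa>0$ solve
$\EE e^{\kappa\xi_0}=1$.
\end{itemize}

\citet{JSIa,JSIb} analyzed this model by non-rigorous renormalization and
extreme value arguments. They predicted that the vacancies gather in
condensates whose size grows like $t^{1/(1+z)}$, $z=1/\kappa$, in case
(K), and that in case (S) the motion and the coarsening are
logarithmically slow, with length scale $\log^2t$. Recently \citet{MPW}
treated the system that has a leftmost particle. They found its
decomposition into stable groups and the limiting speeds of the groups.
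In the two-sided system every particle has speed zero, and one has to
find how far it travels. We answer this in both cases.

In case (S), let $b_r$ be the bottom of the valley of $V$ of depth $r$
around the origin. It is one of two candidates $\beta_r^-<0\le\beta_r^+$.
We call $r$ \emph{regular} if $b_r$ is selected with a margin of
$r/(\log r)^{12}$. The definitions are in Section \ref{defs}, and the
probability that $r$ is regular tends to one. Let
\[
D_r:=\lceil(\log r)^{13}\rceil,\qquad
I_r(k):=[H_{k-2D_r}(0)-D_r,\ H_{k+2D_r}(0)+D_r].
\]

\begin{theorem}\label{thmS}
Assume \textup{(S)}. Almost surely, for all large $t$ and with
$r=\lceil\log t\rceil$,
\begin{itemize}
\item[(i)] $\min I_r(\beta_r^-)\le X_0(t)\le\max I_r(\beta_r^+)$,
\item[(ii)] $X_0(t)\in I_r(b_r)$ whenever $r$ is regular.
\end{itemize}
\end{theorem}

If the initial gaps are bounded, $I_r(b_r)$ has length
$O((\log\log t)^{13})$, while its distance from the origin is typically
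of order $\log^2t$.

Let $W$ be a two-sided standard Brownian motion, and let $\mathbf b(x)$
be the bottom of the valley of $\sigma W$ of depth $1$ around $x$.

\begin{corollary}
Assume \textup{(S)}.
\begin{itemize}
\item[(a)] The finite dimensional distributions of
$(H_{\lfloor x\log^2t\rfloor}(t)/\log^2t)_{x\in\R}$ converge to those of
the step function $(u\mathbf b(x))_{x\in\R}$. The variable
$\sigma^2X_0(t)/(u\log^2t)$ converges, with all moments, to the law with
density
\begin{equation}\label{kesten}
\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\pi^2|x|/8}.
\end{equation}
\item[(b)] Almost surely,
\[
\limsup_{t\to\infty}\frac{X_0(t)}{\log^2t\,\log\log\log t}
=-\liminf_{t\to\infty}\frac{X_0(t)}{\log^2t\,\log\log\log t}
=\frac{8u}{\pi^2\sigma^2}.
\]
\end{itemize}
\end{corollary}

In case (K), call $j$ a \emph{leader} if $V_j>V_i$ for all $i>j$, and
write $j^-$ for the preceding leader. The \emph{block} of $j$ is
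$(j^-,j]$. Define
\[
T_j:=\sum_{j^-<i\le j}\frac{e^{V_j-V_i}}{p_i},\qquad
\Phi_k(t):=\min\Big\{uj+\frac t{T_j}:\ j\ge k,\ j\text{ a leader}\Big\}.
\]

\begin{theorem}\label{thmK}
Assume \textup{(K)}. Let $n=t^{\kappa/(1+\kappa)}$ and
$\ell=\lceil\log^2n\rceil$.
\begin{itemize}
\item[(i)] For all $A,\eps>0$, with probability tending to one,
\[
\Phi_{k-\ell}(t)-\eps n\le H_k(t)\le\Phi_{k+\ell}(t)+\eps n
\qquad\text{for all }|k|\le An.
\]
\item[(ii)] If $\xi_0$ has a bounded density, \textup{(i)} holds with $0$
in place of $\ell$.
\item[(iii)] If $\xi_0$ is non-arithmetic, the finite dimensional
distributions of $(H_{\lfloor xn\rfloor}(st)/n)_{x\in\R,\,s>0}$ converge
to those of
\[
\min\{uy+vs:\ (y,v)\in\Pi,\ y\ge x\}.
\]
Here $\Pi$ is a Poisson process on $\R\times(0,\infty)$ with intensity
$\gamma\kappa v^{\kappa-1}dy\,dv$, and $\gamma>0$ is given by
\eqref{gamma}. In particular $X_0(t)/n$ converges, with all moments, to
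the law with tail
\[
\exp\Big(-\frac{\gamma\,w^{1+\kappa}}{u(1+\kappa)}\Big),\qquad w\ge0.
\]
\end{itemize}
\end{theorem}

Under the assumption of (ii), Lemma \ref{poisson} shows that
$k\mapsto\Phi_k(t)$ has a tight number of jumps in $[-An,An]$, each of
order $n$. So all but $o(n)$ of the vacancies in that range lie in a
tight number of single gaps of order $t^{1/(1+z)}$. These are the
predicted condensates.

\begin{remark}
Random particle rates were first studied with all drifts in the same
direction \citep{BFL,KF,Ev}. For totally asymmetric jumps, \citet{SK}
obtained bounds of matching order for the delay of a tagged particle
behind slow ones. The minimum in (iii) is the one that appears in the
deterministic traffic model of \citet{BKR}. In our model no single rate
is small, and the slow objects are groups of particles that push against
each other. Finite groups of this kind were analyzed by \citet{MMPW}.
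\end{remark}

\begin{remark}
The law \eqref{kesten} is the limit law of the walk of \citet{Si}, found
by \citet{K86}. The constant $8/(\pi^2\sigma^2)$ is the one that
\citet{HS} found for that walk. Theorem \ref{thmS}(ii) has no analog for
the walk, which keeps making excursions of macroscopic size. For the
diffusion in a Brownian potential, \citet{Ch} proved a statement of this
type for the most visited point. We use his method of combining a
quenched estimate at each depth with the Borel--Cantelli lemma. Lemma
\ref{good} is a random walk version of his bound on the width of the
bottom of a valley. We have not optimized the exponents $12$ and $13$.
\end{remark}

The rest of this section fixes notation and explains the argument.
Section \ref{proofs} contains the estimates for the dynamics and deduces
the results. The properties of the environment that it needs are proved
in Section \ref{env}.

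\subsection{Some definitions}\label{defs}

We write $\PP$ for the law of the environment $\omega$, $P_\omega$ for
the law of the process given $\omega$, and $\Pa$ for the joint law. The
results above refer to $\Pa$. The process is built from independent
Poisson clocks, a right clock and a left clock for each particle. The
letters $c,C$ denote positive constants that do not depend on $t$ or $r$,
and $K$ is a bound for $|\xi_0|$. For $k\le j$, let
\[
R_{k,j}:=\sum_{i=k}^j\frac{e^{V_j-V_i}}{p_i},\qquad\text{so that}\qquad
R_{k,j}=\frac{1+q_jR_{k,j-1}}{p_j}
\]
with $R_{k,k-1}:=0$. A \emph{rise} of $V$ is a difference $V_j-V_i$ with
$i\le j$.

In case (S), define
\begin{align*}
\tau_r^+&:=\min\{j\ge0:\ V_j-\min_{0\le i\le j}V_i\ge r\},\\
\tau_r^-&:=\max\{j\le-1:\ V_j-\min_{j\le i\le-1}V_i\ge r\},
\end{align*}
and $J_r^+:=[0,\tau_r^+]$, $J_r^-:=[\tau_r^-,-1]$. Let $\beta_r^\pm$ be
the minimizer of $V$ on $J_r^\pm$ closest to the origin, and let
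$M_r^\pm$ be the maximum of $V$ on $J_r^\pm$. Set $b_r:=\beta_r^+$ if
$M_r^+\le M_r^-$, and $b_r:=\beta_r^-$ otherwise. The same recipe for the
path $\sigma W$, with $r=1$ and with $x$ as the origin, defines
$\mathbf b(x)$. It gives the bottom of the smallest valley of depth $1$
containing $x$, and $\sigma^2\mathbf b(0)$ has density \eqref{kesten}
\citep{K86}.

With $\delta_r:=r/(\log r)^{12}$, we say that $r$ is \textbf{regular} if
\[
|M_r^+-M_r^-|\ge\delta_r\qquad\text{and}\qquad
b_r\in\{\beta^+_{r-\delta_r},\beta^-_{r-\delta_r}\}.
\]
Since $\delta_r=o(r)$, Donsker's theorem and the gambler's ruin estimate
give $\PP(r\text{ is regular})\to1$. We say that $r$ is \textbf{good} if,
for both signs, $|\tau_r^\pm|\le r^3$ and
\[
V_i\ge V_{\beta_r^\pm}+7\log r\qquad
\text{for all }i\in J_r^\pm\text{ with }|i-\beta_r^\pm|\ge D_r.
\]

The \textbf{mirror image} of the system has heights $-H_{-k}$ and rates
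$(q_{-k},p_{-k})$. Its potential at $k$ is $V_{-k-1}-V_{-1}$. Passing to
the mirror image exchanges the objects marked $+$ and $-$.

\subsection{Informal description of the proofs}

The particles $k,\dots,j$ cannot move together to the right faster than
$1/R_{k,j}$. Thus a rise of $V$ of size $h$ is an obstacle of speed about
$e^{-h}$. An exponential supermartingale makes this precise. For bounds
in the other direction, we replace one particle by a slower one that
moves as a Poisson process of rate $v$. The gaps behind it form a
queueing network with an explicit stationary law. If there is no obstacle
slower than $v$, the network holds few vacancies, so the particles keep
up.

In case (S), the particle at the bottom of a valley of depth $\log t$
cannot move far in either direction before time $t$. The other particles
of the valley have enough time to pack against it. Hence
$H_0(t)\approx H_{b_r}(0)$. In case (K), the slowest block among $n$
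particles has speed of order $n^{-1/\kappa}$, and it travels a distance
of order $n$ when $t=n^{1+1/\kappa}$. On this scale all but a few blocks
are infinitely fast. Each particle sits behind whichever slow block ahead
of it is furthest to the left, and this is the formula for $\Phi$.

\section{Proof of the theorems}\label{proofs}

\subsection{Three basic lemmata}

In this subsection the environment is fixed. The first lemma uses a
product form similar to the one used for current fluctuations of open
zero range chains by \citet{HRS}.

\begin{lemma}\label{barrier}
Let $k\le j$, $\lambda\in(0,1]$, $x>0$, $R=R_{k,j}$, and
$\pi_i=e^{V_j-V_i}/(p_iR)$. There are probability vectors $\alpha,\alpha'$
on $[k,j]$ with $\alpha_i,\alpha_i'\le2\pi_i$ such that each of the
following holds with $P_\omega$-probability at least $1-e^{-x}$:
\begin{align}
H_k(s)&\le\sum_i\alpha_iH_i(0)+(1+\lambda)\Big(\frac sR+\frac x\lambda\Big)
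&&\text{for all }s\ge0,\label{right}\\
H_j(s)&\ge\sum_i\alpha'_iH_i(0)-(1+\lambda)\Big(\frac s{R'}+\frac x\lambda\Big)
&&\text{for all }s\ge0,\label{left}
\end{align}
where $R':=\sum_{i=k}^je^{V_{k-1}-V_i}/p_i$.
\end{lemma}

\begin{proof}
Let $\theta_i:=1+\lambda\sum_{i<m\le j}\pi_m$,
$z_i:=\theta_{i-1}/\theta_i$, and $F:=\prod_{i=k}^jz_i^{H_i-H_i(0)}$. The
generator $L$ of the process satisfies
\[
\frac{LF}{F}=\sum_{i=k}^j\Big(\frac{\lambda p_i\pi_i}{\theta_i}1_{\eta_i>0}
-\frac{\lambda q_i\pi_i}{\theta_{i-1}}1_{\eta_{i-1}>0}\Big).
\]
Since $p_i\pi_i=q_{i+1}\pi_{i+1}$, the sum telescopes and is at most
$\lambda/R$. So $e^{-\lambda s/R}F(s)$ is a positive supermartingale, and
it stays below $e^x$ with probability at least $1-e^{-x}$.

Put $\alpha_i:=\log z_i/\log(1+\lambda)$. These numbers sum to one, so
$H_k\le\sum_i\alpha_iH_i$. The inequality
$\log(1+\lambda)\ge\lambda/(1+\lambda)$ now gives both
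$\alpha_i\le2\pi_i$ and \eqref{right}. Finally, \eqref{left} is
\eqref{right} for the mirror image, because
$e^{-V_{i-1}}/q_i=e^{-V_i}/p_i$.
\end{proof}

For the next two lemmata we view gaps as queues and vacancies as
customers, as in \citet{Ki}. The right clock of particle $i$ moves a
customer from queue $i$ to queue $i-1$, and its left clock moves one from
$i-1$ to $i$. We need three facts about finitely many consecutive queues.

\smallskip
\noindent\textbf{Fact 1} \citep{Ja}. Suppose that the external arrivals
are Poisson, and that there are numbers $\rho_i<1$ for which inflow and
outflow balance at every queue when queue $i$ is busy a fraction $\rho_i$
of the time. Then the law of independent variables $g_i$ with
$P(g_i\ge a)=\rho_i^a$, $a=0,1,\dots$, is stationary.

\smallskip
\noindent\textbf{Fact 2.} Suppose that $\eta$ and $\tilde\eta$ use the
same clocks, and that every external arrival to $\eta$ is also an arrival
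to $\tilde\eta$. Then $\sum_i(\eta_i-\tilde\eta_i)^+$ does not increase.
Indeed, a term can increase only when a customer moves in $\eta$ alone,
and then the term of the queue that it leaves decreases.

\smallskip
\noindent\textbf{Fact 3.} Let $\Gamma(\rho):=\sum_ig_i$ with $g_i$ as in
Fact 1. For integers $y\ge1$ and $0<\theta\le1-\max_i\rho_i$,
\begin{equation}\label{geom}
P(\Gamma(\rho)\ge y)\le\Big(\sum_i\rho_i\Big)^y,\qquad
P(\Gamma(\rho)\ge y)\le e^{\sum_i\rho_i}(1+\theta/2)^{-y}.
\end{equation}
The first inequality is a union bound. The second follows from
$E(1+\theta/2)^{g_i}\le1+\rho_i$.

\begin{lemma}\label{escort}
Let $l<k\le m$ and $0<v\le1$. Let $h\le H_{l+1}(0)$ be an integer, and
let $h^*\ge h$ be an integer or $+\infty$. Assume that
\[
\bar\rho_i:=e^{V_i-V_l}+vR_{l+1,i}<1\qquad\text{for }k\le i<m.
\]
On an enlarged space there are a Poisson process $N$ of rate $v$ and a
process $G\ge0$ with the following properties, where
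$Y(s):=\min\{h+N(s),h^*\}$.
\begin{itemize}
\item[(a)] If $H_m\ge Y$ on $[0,t]$, then $H_k\ge Y-G$ on $[0,t]$.
\item[(b)] $P_\omega(\sup_{s\le t}G(s)>y)\le
C(1+t)P(\Gamma(\bar\rho)\ge y)$ for integers $y\ge1$, where the sum
$\Gamma(\bar\rho)$ is over $k\le i<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\rho_l:=1$ and $\rho_i:=\min\{1,(v+q_i\rho_{i-1})/p_i\}$ for $i>l$.
Without the minimum this recursion produces $\bar\rho_i$, so
$\rho_i\le\bar\rho_i$. Let $l'$ be the largest index in $[l,k-1]$ with
$\rho_{l'}=1$. Then
\begin{equation}\label{traffic}
\rho_i<1\quad\text{and}\quad p_i\rho_i-q_i\rho_{i-1}=v
\qquad\text{for }l'<i<m.
\end{equation}

Consider an auxiliary system with particles $l'+1,\dots,m$ only. Particle
$m$ has height $h+N(s)$, with $N$ independent of the clocks. The others
use their usual clocks and the exclusion rule. Its gaps form a network
with external arrivals at rate $q_{l'+1}$ on the left and $v$ on the
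right, and \eqref{traffic} gives the balance equations of Fact 1. Start
this network in its stationary law, and let $G(s)$ be the total length of
the queues $k,\dots,m-1$.

The process $G$ is stationary and $G(0)$ is stochastically smaller than
$\Gamma(\bar\rho)$. It increases by unit steps, and only at jumps of $N$
or rings of the left clock of particle $k$. The expected number of steps
from $y$ to $y+1$ before time $t$ is therefore at most $CtP(G(0)=y)$.
This proves (b).

Now let $(Y_i)_{l'<i\le m}$ be the same system, with the same initial
state, except that $Y_m=Y$. This only removes arrivals, so Fact 2 gives
$Y_m-Y_k\le G$. Initially $Y_i\le h\le H_i$ for $l'<i\le m$. We check that
this order persists as long as $Y_m\le H_m$. Suppose that $Y_i=H_i$ with
$i<m$. If $Y_i$ can jump right, then $H_{i+1}\ge Y_{i+1}>H_i$, so $H_i$
can too. If $H_i$ can jump left, then either $i=l'+1$ or
$Y_{i-1}\le H_{i-1}<Y_i$, so $Y_i$ can too. This proves (a).
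\end{proof}

\begin{lemma}\label{pocket}
Let $l<j$, and assume that $V_i<V_j<V_l$ for $l<i<j$. For each $t$, the
variable $\sum_{l<i<j}(\eta_i(t)-\eta_i(0))$ is stochastically smaller
than $\Gamma\big((e^{V_i-V_j})_{l<i<j}\big)$.
\end{lemma}

\begin{proof}
Let $\tilde\eta$ be the network of the queues in $(l,j)$ when the queues
$l$ and $j$ are never empty. Put $v:=(1-e^{V_j-V_l})/R_{l+1,j}>0$ and
$\rho_i:=e^{V_i-V_l}+vR_{l+1,i}$. Then $\rho_l=\rho_j=1$ and
$p_i\rho_i-q_i\rho_{i-1}=v$ for $l<i\le j$, so the balance equations
hold. The sequence $\rho_ie^{-V_i}$ is increasing, and hence
$\rho_i\le e^{V_i-V_j}<1$ for $l<i<j$. Start $\tilde\eta$ in its
stationary law and apply Fact 2.
\end{proof}

\subsection{Two consequences}

\begin{lemma}\label{level}
Assume \textup{(S)}. Let $r$ be large and good, and suppose that
$|H_i(0)|\le Cr^3$ for $|i|\le2r^3$. With $P_\omega$-probability at least
$1-Cr^{-2}$, statements \textup{(i)} and \textup{(ii)} of Theorem
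\ref{thmS} hold for all $t\in(e^{r-1},e^r]$.
\end{lemma}

\begin{proof}
Write $m=\beta_r^+$, $D=D_r$ and $\delta=\delta_r$. We always use Lemma
\ref{barrier} with $\lambda=1$ and $x=2\log r$.

Apply \eqref{right} on $[0,\tau_r^+]$. Here $R\ge\eps_0e^r$, and
$\pi_i\le Ce^{V_m-V_i}\le Cr^{-7}$ for $i>m+D$. Thus
$\sum_i\alpha_iH_i(0)\le H_{m+D}(0)+1$, and
\begin{equation}\label{upperS}
X_0(s)\le H_{m+D}(0)+D\qquad\text{for all }s\le e^r.
\end{equation}
Together with its mirror image, this gives (i).

For (ii), let $r$ be regular. By symmetry we may assume that $b_r=m$; the
factor $2$ in the definition of $I_r$ absorbs the shift of one index in
the mirror image. Because of \eqref{upperS}, only a lower bound is
needed. Let $l\in J_r^-$ satisfy $V_l=M_r^-$. Then
\begin{equation}\label{heights}
V_l\ge M_r^++\delta\ge V_m+r+\delta,\qquad
V_i>V_l-r-K\quad\text{for }l<i<0,
\end{equation}
where the last inequality holds because $l\ge\tau_r^-$.

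We first show that particle $m$ stays in place. By \eqref{heights},
$V_i\ge V_m+7\log r$ for $l<i<0$. The same holds for $0\le i\le m-D$
since $r$ is good. Apply \eqref{left} on $[l+1,m]$, where
$R'\ge\eps_0e^r$. As above, we get
\[
H_m(s)\ge h^*:=\lfloor H_{m-D}(0)-D/2\rfloor\qquad\text{for all }s\le e^r.
\]

Next we show that particle $0$ catches up. Use Lemma \ref{escort} with
$k=0$, $v=r^5e^{-r}$ and $h=\min\{H_{l+1}(0),h^*\}$. Let $0\le i<m$ and
$l<i'\le i$. If $i'\ge0$, then $V_i-V_{i'}<r-\delta$, because
$m=\beta^+_{r-\delta}$. If $i'<0$, then $V_i-V_{i'}\le r-\delta+K$ by
\eqref{heights}. Consequently
\[
\bar\rho_i\le e^{-\delta}+Cvr^3e^{r-\delta},\qquad
\sum_{0\le i<m}\bar\rho_i\le e^{-\delta/2}.
\]
Take $y=\lceil4r/\delta\rceil$, which is at most $D/2-1$ for large $r$.
By Lemma \ref{escort}(b) and \eqref{geom}, $G\le y$ on $[0,e^r]$ with
probability at least $1-Ce^{-r}$. Also $h^*-h\le Cr^3$, while
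$N(e^{r-1})$ has mean $r^5/e$. So $Y=h^*$ from time $e^{r-1}$ on, with
probability at least $1-Ce^{-r}$. Lemma \ref{escort}(a) then gives
$X_0(t)\ge h^*-y\ge H_{m-D}(0)-D$ for $t\in(e^{r-1},e^r]$.
\end{proof}

\begin{lemma}\label{tails}
Let $n=\log^2t$ in case \textup{(S)} and $n=t^{\kappa/(1+\kappa)}$ in
case \textup{(K)}. For large $t$ and all $a>0$,
$\Pa(|X_0(t)|>an)\le Ce^{-ca}$.
\end{lemma}

\begin{proof}
An interval of length $n$ contains a rise of size at least $\log(t/n)$
with probability at least $c$. This follows from the central limit
theorem in case (S), and from Lemma \ref{poisson}(a) in case (K). Let $j$
be the first index such that $[0,j]$ contains such a rise. By
independence, $\PP(j>an)\le Ce^{-ca}$. Also $R_{0,j}\ge\eps_0t/n$ and
$H_j(0)\le Cj$. Now \eqref{right} gives $X_0(t)\le C(j+n)+2a$ with
probability at least $1-e^{-a}$.

For the lower tail, apply the same argument to the mirror image. In case
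(K) its potential has positive drift, so the required rises exist by the
law of large numbers.
\end{proof}

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{thmS}}
By Lemma \ref{good}, almost surely all large integers $r$ are good. For
such an environment, the error probabilities in Lemma \ref{level} are
summable over $r$, and the Borel--Cantelli lemma applies. \qed

\subsubsection{Proof of the Corollary}
(a) Fix $x$ and take particle $k=\lfloor x\log^2t\rfloor$ as the origin
of the labels. For the shifted environment, $r=\lceil\log t\rceil$ is
good and regular with probability tending to one. Let $b$ be the
corresponding bottom in the original labels. Lemma \ref{level} and
$H_i(0)\sim ui$ give $(H_k(t)-ub)/\log^2t\to0$ in probability. By
Donsker's theorem, $b/\log^2t$ converges in law to $\mathbf b(x)$,
jointly for finitely many $x$. The moments converge by Lemma \ref{tails}.

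(b) By symmetry it is enough to treat the upper limit. For fixed
$x,\theta>0$,
\begin{equation}\label{ball}
\PP(\tau^+_{\theta r}>xr^2\log\log r)
=(\log r)^{-\pi^2\sigma^2x/(8\theta^2)+o(1)}.
\end{equation}
Indeed, by \citet{KMT}, $V$ and $\sigma W$ can be coupled so that they
differ by at most $C\log r$ on $[0,r^3]$ with probability at least
$1-1/r$. Moreover, $W$ minus its running minimum has the law of $|W|$,
and the probability that $|W|<1$ on $[0,T]$ is of order $e^{-\pi^2T/8}$.

Apply \eqref{ball} with $\theta=1$ and $x>8/(\pi^2\sigma^2)$ along
geometric sequences with ratio close to one. This gives
$\limsup\tau_r^+/(r^2\log\log r)\le8/(\pi^2\sigma^2)$ almost surely, and
Theorem \ref{thmS}(i) gives the upper bound.

For the lower bound, fix $\eps<1/4$ and
$x<8(1-4\eps)^2/(\pi^2\sigma^2)$. Let $r_i:=i^i$ and
$N_i:=\lfloor xr_i^2\log\log r_i\rfloor$. Let $\mathcal F_i$ be generated
by the path of $V$ on $[\tau^-_{r_i},\tau^+_{r_i}]$. The event
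\[
E_i:=\{r_i\text{ is regular and }b_{r_i}\ge N_i\}
\]
belongs to $\mathcal F_i$. Repeated use of the gambler's ruin estimate
gives $\PP(V_{\beta_r^\pm}<-ar)\le Ce^{-ca}$. Since $r_i/r_{i-1}\ge i$,
almost surely $|V|\le\eps r_i/2$ on
$[\tau^-_{r_{i-1}},\tau^+_{r_{i-1}}]$ for all large $i$. Condition on
such a path, write $r=r_i$, and require the following of its
continuation.
\begin{itemize}
\item To the left, $V$ exceeds $2r$ before it goes below $-\eps r$.
\item To the right, the next $N_i$ steps contain no rise of size
$(1-4\eps)r$. After them, $V$ falls by $r$ before it makes a rise of size
$\eps r$.
\item After $\tau^+_{r-\delta_r}$, $V$ gains $\delta_r$ before it loses
$r-\delta_r$.
\end{itemize}
The first requirement gives $M_r^-\ge(1-\eps)r$. Under the second, all
rises up to the end of the fall are at most $(1-2\eps)r$, and the fall
ends at a new minimum below $-3\eps r$. Hence $\beta_r^+\ge N_i$ and
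$M_r^+\le(1-2\eps)r$. The third gives
$\beta^+_{r-\delta_r}=\beta^+_r$. So $E_i$ occurs.

By the strong Markov property and \eqref{ball}, the requirements have
conditional probability at least $c/i$ for large $i$. The conditional
Borel--Cantelli lemma shows that infinitely many $E_i$ occur. Theorem
\ref{thmS}(ii) at the times $e^{r_i}$ finishes the proof. \qed

\subsubsection{Proof of Theorem \ref{thmK}}
Fix $A$ and $\eps<1$, and note that $t=n^{1+1/\kappa}$. If $j$ is a
leader, then $V_i\le V_j$ for all $i$ in its block. A rise that ends at
the highest point of its interval lies within one block. So Lemma
\ref{poisson}(a) shows that, with probability as close to one as we wish,
there is a leader $j\in[(A+1)n,Cn]$ with $t/T_j\le n/\eps_0$, provided
that $C$ is large. Then
\begin{equation}\label{Phibound}
|\Phi_k(t)|\le Cn\qquad\text{for }|k|\le(A+1)n.
\end{equation}
All indices used below then lie in $[-Bn,Bn]$ for a constant $B$. We fix
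an environment that satisfies \eqref{Phibound} and the conclusions of
Lemma \ref{blocks} for this $B$.

Let $\zeta:=\min\{1,1/\kappa\}/5$. Choose integers $e_n=o(n)$ with
$e_n\ge n^{1-\zeta}$ and $|H_i(0)-ui|\le e_n$ for $|i|\le Bn$. We will
discard $O(n)$ events, each of $P_\omega$-probability at most
$Ce^{-\ell}$. So all estimates hold simultaneously in $k$.

\medskip
\noindent\textsc{Step 1: the upper bound in} (i). Let $j$ attain the
minimum in $\Phi_{k+\ell}(t)$. Its block lies to the right of $k$, so
$R_{k,j}\ge T_j$. Also $t/T_j\le Cn$. By \eqref{right} with
$\lambda=n^{-1/2}$ and $x=\ell$,
\[
H_k(t)\le H_j(0)+t/T_j+o(n)=\Phi_{k+\ell}(t)+o(n).
\]

\medskip
\noindent\textsc{Step 2: the lower bound in} (i). Let $l=k-\ell$. We show
that
\begin{equation}\label{lowerK}
H_k(t)\ge y-o(n),\qquad y:=\Phi_{l+1}(t)-3\eps n.
\end{equation}
This is enough, since $\eps$ is arbitrary and $\Phi_k$ is nondecreasing
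in $k$.

Put $k_a:=k+a\lceil\eps n/u\rceil$, $l_0:=l$, and $l_a:=k_a-\ell$ for
$a\ge1$. Let $a^*$ be the first $a\ge0$ with $uk_a\ge y$. It is bounded
by a constant. Define $L_{a^*}(s):=y$, and for $a<a^*$,
\[
v_a:=(y-uk_a)/t,\qquad L_a(s):=uk_a+v_as.
\]
These lines all end at $y$ at time $t$, and $L_a\le L_{a+1}$ on $[0,t]$.
We prove by downward induction on $a$ that
\begin{equation}\label{induct}
H_{k_a}(s)\ge L_a(s)-5(a^*-a+1)e_n\qquad\text{for all }s\le t.
\end{equation}
The case $a=0$, $s=t$ is \eqref{lowerK}.

For $a=a^*$, apply \eqref{left} on $(k_a-\ell,k_a]$ with $\lambda=1$ and
$x=\ell$. Lemma \ref{blocks}(a) gives $R'\ge\eps_0e^{c\ell}\ge t$, and
\eqref{induct} follows.

Let $a<a^*$. We use Lemma \ref{escort} with
\[
(l,k,m)=(l_a,k_a,k_{a+1}),\quad v=v_a,\quad
h=\lfloor uk_a\rfloor-5(a^*-a)e_n-e_n,\quad h^*=\infty.
\]
Clearly $h\le H_{l_a+1}(0)$. Let $k_a\le i<k_{a+1}$, and let $j>l_a$ be a
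leader with $|j-i|\le\ell$. Then $j>l_0$ and $u(j-k_a)\le2\eps n$. By the
definition of $y$,
\[
t/T_j\ge y+3\eps n-uj\ge v_at+\eps n.
\]
Since $v_at\le Cn$, this gives $v_aT_j\le1-c$. By Lemma \ref{blocks}(c),
$v_aR_{l_a+1,i}\le1-c/2$. If $i\ge l_a+\ell$, which is always the case in
this step, then $e^{V_i-V_{l_a}}\le e^{-c\ell}$. Using also Lemma
\ref{blocks}(d), we obtain
\begin{equation}\label{rho}
\max_i\bar\rho_i\le1-\tfrac14n^{-\zeta},\qquad
\sum_i\bar\rho_i\le n^{1-3\zeta}.
\end{equation}
By Lemma \ref{escort}(b) and \eqref{geom}, $G\le e_n$ on $[0,t]$ outside
an event of probability at most $\exp(-cn^{1-2\zeta})$. The same bound
holds for the probability that $|N(s)-v_as|>e_n$ for some $s\le t$.
Outside these events, the induction hypothesis gives
$H_{k_{a+1}}\ge h+N$ on $[0,t]$. Hence $H_{k_a}\ge h+N-G$ on $[0,t]$,
which implies \eqref{induct}.

\medskip
\noindent\textsc{Step 3: part} (ii). Call a leader $j$ \emph{deep} if
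$T_j\ge n^{1/\kappa}/\log n$. By \eqref{Phibound}, only deep leaders
attain the minima that we consider. By Lemma \ref{blocks}(b), an interval
of length $2\ell$ contains at most one of them.

If $[k-\ell,k)$ contains no deep leader, then $\Phi_{k-\ell}=\Phi_k$ and
the lower bound is already proved. Otherwise let $l$ be that leader. Then
$H_k\ge H_{l+1}$ and $\Phi_k=\Phi_{l+1}$, so we may assume $k=l+1$. We
repeat Step 2 with this $l$. The only new point is \eqref{rho} for $a=0$
and $l<i<l+\ell$. For these $i$, Lemma \ref{blocks}(b), (c) and (e) give
\[
\bar\rho_i\le\exp(-n^{-\zeta})+C\ell n^{-1/(4\kappa)}
\le1-\tfrac14n^{-\zeta},
\]
because $\zeta<1/(4\kappa)$. These indices add at most $\ell$ to the sum
in \eqref{rho}. So \eqref{lowerK} holds.

Similarly, for the upper bound we may assume that there is a deep leader
$j\in[k,k+\ell)$. Then
$\Phi_k=\min\{uj+t/T_j,\Phi_{k+\ell}\}$, and by Step 1 it is enough to
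show that $H_j(t)\le uj+t/T_j+o(n)$. Inequality \eqref{right} on the
block of $j$ gives this bound for $H_{j^-+1}(t)$. The difference
$H_j-H_{j^-+1}$ is the sum of the gaps in $(j^-,j)$, and it is $o(n)$ at
time zero. By Lemma \ref{pocket}, Lemma \ref{blocks}(e) and \eqref{geom},
it has grown by at most $e_n$ at time $t$. This proves (ii).

\medskip
\noindent\textsc{Step 4: part} (iii). We have
\[
\frac{\Phi_k(st)}n=\min\Big\{u\,\frac jn+s\,\frac{n^{1/\kappa}}{T_j}:\
j\ge k,\ j\text{ a leader}\Big\}.
\]
Whether this minimum is below a given value depends only on the points
$(j/n,n^{1/\kappa}/T_j)$ in a bounded triangle. The boundary of the
triangle almost surely contains no point of $\Pi$. So Lemma
\ref{poisson}(b) gives the stated limit whenever $k/n\to x$, jointly for
finitely many $(x,s)$. Part (i), at the times $st$, transfers the limit
to $H$. For $x=0$ and $s=1$, the limit exceeds $w$ with probability
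\[
\exp\Big(-\gamma\int_0^{w/u}(w-uy)^\kappa\,dy\Big),
\]
which is the stated tail. The moments converge by Lemma \ref{tails}. \qed

\section{Some lemmata on the environment}\label{env}

Let $S$ be a centered non-degenerate random walk with bounded steps and
$S_0=0$. For $a\ge0$ and $d\ge1$,
\begin{equation}\label{ballot}
\PP\big(\min_{i\le d}S_i\ge-a\big)\le\frac{C(1+a)}{d^{1/2}},\qquad
\PP\big(\min_{i\le d}S_i\ge0,\ S_d\le a\big)\le\frac{C(1+a)^2}{d^{3/2}}.
\end{equation}
For the first bound see \citet{Ko}. For the second, apply the first to
the initial third of the path and to the reversed final third, and apply
the Berry--Esseen bound to the middle third.

\begin{lemma}\label{good}
In case \textup{(S)}, almost surely all large $r$ are good.
\end{lemma}

\begin{proof}
We treat the sign $+$, for all $r\in[2^p,2^{p+1})$ at once. Put
$N=p^24^p$ and $a=7\log2^{p+1}$. Each interval of length $4^p$ contains a
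rise of size at least $2^{p+1}$ with probability at least $c$. Hence
$\PP(\tau^+_{2^{p+1}}>N)\le Ce^{-cp^2}$.

Suppose that $\tau_r^+\le N$ and that the inequality in the definition of
a good level fails at some $i$. Let $m=\beta_r^+$ and $d=|i-m|$. For
large $p$ we have $d\ge p^{12}$.

If $i=m+d$, three things happen. First, $m$ minimizes $V$ on $[0,m]$.
Second, $V-V_m$ is nonnegative for the next $d$ steps and ends below $a$.
Third, it then reaches $2^p$ before it becomes negative. By
\eqref{ballot} and the gambler's ruin estimate, this has probability at
most
\[
C(m+1)^{-1/2}\cdot p^2d^{-3/2}\cdot p\,2^{-p}.
\]
If $i=m-d$, we read the path backward from $m$, and we also use that
after $m$ it gains $2^p$ before it goes below $V_m$. This gives the bound
\[
Cp^2d^{-3/2}\cdot p\,(m-d+1)^{-1/2}\cdot2^{-p}.
\]
In both cases the sum over $m\le N$ and $d\ge p^{12}$ is at most
$Cp^{-2}$. The Borel--Cantelli lemma completes the proof.
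\end{proof}

From now on we assume (K), and $\ell,\zeta$ are as in the proof of
Theorem \ref{thmK}.

\begin{lemma}\label{blocks}
Fix $B$. With probability tending to one as $n\to\infty$, the following
hold for all indices and leaders in $[-Bn,Bn]$.
\begin{itemize}
\item[(a)] $V_{i+d}-V_i\le-cd$ and $V_i-V_{i-d}\le-cd$ for all
$d\ge\ell$. In particular, blocks have length at most $\ell$.
\item[(b)] Two distinct leaders with $T_j\ge n^{3/(4\kappa)}$ are more
than $2\ell$ apart.
\item[(c)] For $l<i$,
\[
R_{l+1,i}\le\max\{T_j:\ j>l\text{ a leader},\ |j-i|\le\ell\}
+2\ell n^{3/(4\kappa)}.
\]
\item[(d)] $\sum_{|i|\le Bn}R_{-\infty,i}\le n^{1+1/\kappa-4\zeta}$.
\item[(e)] If $\xi_0$ has a bounded density, then
$|V_i-V_j|\ge n^{-\zeta}$ whenever $j$ is a leader with
$T_j\ge n^{1/\kappa}/\log n$ and $0<|i-j|\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) and (b) on $[-2Bn,2Bn]$, so that the endpoints cause no
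trouble. Part (a) follows from Hoeffding's inequality and a union bound.

(b) Given (a), the block of a leader $j$ contains an index $i'$ with
$e^{V_j-V_{i'}}\ge\eps_0T_j/\ell$. For fixed $i'\le j$, Markov's
inequality gives $\PP(V_j-V_{i'}\ge h)\le e^{-\kappa h}$. If (b) fails,
there are two such rises on disjoint intervals within distance $3\ell$.
This has probability at most $Cn\ell^3(\ell^\kappa n^{-3/4})^2\to0$.

(c) By (a), the terms of $R_{l+1,i}$ with index at most $i-\ell$ add up
to at most $1$. The other indices belong to at most $\ell$ blocks, whose
leaders $j$ satisfy $j>l$ and $|j-i|\le\ell$. For each of these leaders
$V_i\le V_j$, because either $j<i$ or $i$ lies in the block of $j$. So
that block contributes at most $T_j$. By (b), at most one of these $T_j$
exceeds $n^{3/(4\kappa)}$.

(d) By the choice of $\zeta$, there is $s\le1$ with $s<\kappa$ and
$s(1+1/\kappa-4\zeta)>1$. Since $\EE e^{s\xi_0}<1$, subadditivity of
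$x^s$ gives $\EE R_{-\infty,0}^s<\infty$. So the $s$-th moment of the sum
in (d) is at most $Cn$, and Markov's inequality applies.

(e) Fix $i'\le j$ and $i\ne j$. Tilt $\PP$ by the density
$e^{\kappa(V_j-V_{i'})}$. The increments of $V$ remain independent with
bounded densities, so
\[
\PP(V_j-V_{i'}\ge h,\ |V_i-V_j|<n^{-\zeta})\le Ce^{-\kappa h}n^{-\zeta}.
\]
Take $e^h=\eps_0n^{1/\kappa}/(\ell\log n)$ and sum over the $O(n\ell^2)$
relevant triples. The sum tends to zero.
\end{proof}

Let $\nu:=\min\{i\ge1:V_{-i}>0\}$, $T:=R_{1-\nu,0}$ and
$Q:=e^{-V_{-\nu}}<1$. Since $\EE\xi_0<0$, we have $\EE\nu<\infty$. The
variable $R:=R_{-\infty,0}$ solves the recursion
$R_{-\infty,j}=1/p_j+e^{\xi_j}R_{-\infty,j-1}$. If $\xi_0$ is
non-arithmetic, the theorem of \citet{K73} and \citet{Go} therefore gives
$\PP(R>x)\sim C_0x^{-\kappa}$ for a constant $C_0>0$. In that case we set
\begin{equation}\label{gamma}
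\gamma:=C_0\,(1-\EE Q^\kappa)/\EE\nu.
\end{equation}

\begin{lemma}\label{poisson}
\textup{(a)} For large $n$, with probability at least $c$, the interval
$[0,n]$ contains a rise of size at least $\kappa^{-1}\log n$.

\textup{(b)} If $\xi_0$ is non-arithmetic, the points
$(j/n,n^{1/\kappa}/T_j)$, where $j$ runs over the leaders, converge in
law to $\Pi$ as a point process on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
(a) Let $h=\kappa^{-1}\log n$, and let $P_h$ be the probability that
$(V_k)_{k\ge0}$ reaches $[h,\infty)$ before it becomes negative. Its
first negative value has the law of $\log Q$. Optional stopping for the
martingale $e^{\kappa V_k}$ gives
$1\le P_he^{\kappa(h+K)}+\EE Q^\kappa$, so $P_h\ge c/n$. The excursions
of $V$ above its running minimum are i.i.d., and at least $cn$ of them
are completed in $n$ steps with probability tending to one. This
proves (a).

(b) We have $R=T+Q\tilde R$, where $\tilde R$ is a copy of $R$ that is
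independent of $(T,Q)$. By dominated convergence,
$\PP(Q\tilde R>x)\sim C_0\,\EE Q^\kappa\,x^{-\kappa}$. Since $T\le R$,
for fixed $\eps>0$ the probability that both $T$ and $Q\tilde R$ exceed
$\eps x$ is $O(x^{-2\kappa})$. Up to errors of this order,
\[
\PP(T>x)+\PP(Q\tilde R>x)\le\PP(R>x)
\le\PP(T>(1-\eps)x)+\PP(Q\tilde R>(1-\eps)x).
\]
Letting $\eps\to0$ gives
$\PP(T>x)\sim C_0(1-\EE Q^\kappa)x^{-\kappa}$.

Fix $B$. The event that $j$ is the last leader below $Bn$ depends only on
the rates with index greater than $j$. The leader preceding any leader
$j$ is the largest $i<j$ with $V_i>V_j$. Hence the pairs $(j-j^-,T_j)$,
read leftward from the last leader below $Bn$, are i.i.d.\ copies of
$(\nu,T)$. By the law of large numbers, the $m$-th of these leaders is at
$Bn-m\,\EE\nu+o(n)$ in probability, uniformly for $m\le Cn$. The Poisson
limit theorem for the largest values of an i.i.d.\ sequence now
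gives (b).
\end{proof}

\end{document}
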